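\documentclass[11pt]{article}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{question}[theorem]{Question}
\newtheorem{mainthm}{Theorem}
\renewcommand{\themainthm}{\Alph{mainthm}}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\sle}{\mathfrak{sl}_{\mathrm e}}
\newcommand{\slt}{\mathfrak{sl}_{\mathrm t}}
\newcommand{\Fin}{\mathrm{Fin}}
\newcommand{\ED}{\mathcal{ED}_{\mathrm{fin}}}
\newcommand{\pp}{\mathfrak p}
\newcommand{\qq}{\mathfrak q}
\newcommand{\bb}{\mathfrak b}
\newcommand{\dd}{\mathfrak d}
\newcommand{\cc}{\mathfrak c}
\newcommand{\Baire}{{}^\omega\omega}
\newcommand{\PP}{\mathbb P}
\newcommand{\LL}{\mathbb L}
\newcommand{\sm}{\smallsetminus}
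\DeclareMathOperator{\add}{add}
\DeclareMathOperator{\cov}{cov}
\DeclareMathOperator{\cof}{cof}
\DeclareMathOperator{\cf}{cf}
\DeclareMathOperator{\pcf}{pcf}

\title{Slalom numbers modulo ideals with the Baire property}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Cardona, Gavalov\'a, Mej\'ia, Repick\'y and \v Supina showed that an ideal $J$ with the Baire property can be replaced by $\Fin$ in most slalom numbers, and asked about the two remaining ones, $\sle(\star,J)$ and $\sle(I,J)$. We show that the replacement can fail for both. For analytic $J$, the equality $\sle(\star,J)=\pp$ holds in every forcing extension if and only if $J$ contains no tall summable ideal. The same condition decides whether a cotower can be forced into $J$, which answers a question of Brendle, Farkas and Verner. It also governs $\sle(I,J)$ up to a covering number, and this correction is needed if a countable set can have uncountable pcf. We compute in ZFC the largest value of $\sle(\star,J)$ over all ideals with the Baire property, and we find the exact cardinal arithmetic for the known constellations of slalom numbers in the Cohen model.
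\end{abstract}

\section{Introduction}

Slaloms, that is, sequences of small sets of natural numbers, entered the study of the continuum through the descriptions of the invariants of measure and category by Bartoszy\'nski \cite{Bar84,Bar87} and Miller \cite{Mil82}. Allowing exceptions in an ideal $J$ leads to many further invariants, beginning with the bounding and dominating numbers $\bb_J$ and $\dd_J$ \cite{Can88,TZ08,FS09}. Slaloms with values in an ideal were studied in \cite{SS19,Sup23}. Cardona, Gavalov\'a, Mej\'ia, Repick\'y and \v Supina \cite{CGM} gave a common treatment of all these \emph{slalom numbers}. Here we settle the cases left out of their main theorem on the Baire property, and we give the optimal form of their main theorem on the Cohen model.

\subsection*{Instances of slalom numbers}

Write $\|x\in s\|=\{n<\omega: x(n)\in s(n)\}$. For ideals $I$ and $J$ on $\omega$, let
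\begin{align*}
\slt(I,J)&=\min\{|S|: S\subseteq{}^\omega I,\ (\forall x\in\Baire)(\exists s\in S)\ \omega\sm\|x\in s\|\in J\},\\
\sle(I,J)&=\min\{|S|: S\subseteq{}^\omega I,\ (\forall x\in\Baire)(\exists s\in S)\ \|x\in s\|\notin J\}.
\end{align*}
Their minima over all $I$ are $\slt(\star,J)$ and $\sle(\star,J)$; this agrees with the original definition by \cite[Thm.~4.7]{CGM}. For $h\in\Baire$, putting $\mathcal S(h)=\prod_n[\omega]^{\le h(n)}$ in place of ${}^\omega I$ gives $\slt(h,J)$ and $\sle(h,J)$.

Suppose that $J$ has the Baire property and $h\to\infty$. By \cite[Thms.~4.14 and 4.21]{CGM}, the numbers $\slt(I,J)$, $\slt(\star,J)$, $\slt(h,J)$ and $\sle(h,J)$ have the same values as for $J=\Fin$. Question~8.1 of that paper asks whether also
\begin{align}
\sle(\star,J)&=\sle(\star,\Fin)\quad(=\pp),\label{eq:star}\\
\sle(I,J)&=\sle(I,\Fin).\label{eq:I}
\end{align}
The later study \cite{CGMY} concerns $\slt(I,\Fin)$ and its dual for Borel $I$. We know of no earlier answer to the question.

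\subsection*{Analytic ideals}

Both equalities can fail, for instance when $I$ and $J$ are the density zero ideal $\mathcal Z$. Our main result locates the failure among analytic ideals.

\begin{mainthm}[Corollary~\ref{cor:main}]\label{A}
For an analytic ideal $J$ on $\omega$, the following are equivalent.
\begin{enumerate}[label=\rm(\arabic*)]
\item $J$ contains no tall summable ideal.
\item In every forcing extension, $\sle(\star,J)=\pp$.
\item In every forcing extension, $\sle(I,J)\le\cof([\sle(I,\Fin)]^{\aleph_0})$ for all ideals $I$.
\item In every forcing extension, $J$ contains no cotower.
\end{enumerate}
\end{mainthm}

Brendle, Farkas and Verner \cite{BFV} forced cotowers into tall analytic P-ideals. They asked whether one can be forced into a Borel ideal that contains no such P-ideal \cite[Question~1.2]{BFV}, and excluded this for fragmented ideals given by measures. The implication (1)$\Rightarrow$(4) excludes it in general.

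One would like to replace (3) by \eqref{eq:I}. This is possible in the absence of large cardinals, but pcf theory can prevent it.

\begin{mainthm}[Theorems~\ref{thm:thin} and~\ref{thm:pcf}]\label{B}
\leavevmode
\begin{enumerate}[label=\rm(\alph*)]
\item Assume that $\cof([\kappa]^{\aleph_0})=\kappa$ for every $\kappa<\bb$ of uncountable cofinality. Then \eqref{eq:I} holds for all $I$ whenever $J$ is analytic and contains no tall summable ideal.
\item If some countable set of regular cardinals has uncountable pcf, then a ccc poset forces that \eqref{eq:I} fails for some $I$ and $J=\ED$, an $F_\sigma$ ideal containing no tall summable ideal.
\end{enumerate}
\end{mainthm}

The assumption in (a) holds if $\bb\le\aleph_{\omega+1}$. By the covering lemma \cite{DJ82}, it also holds if there is no inner model with a measurable cardinal. A model of the assumption in (b) is constructed from large cardinals in Gitik's preprint \cite{Git}; our proof of (b) does not depend on that construction.

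\subsection*{Arbitrary ideals with the Baire property}

Without definability there is an exact formula. Let $\vartheta=\min\{\theta:2^\theta>\cc\}$. In Section~\ref{sec:meager} we define a slalom number $\qq$, which involves no ideal $J$ and satisfies $\max\{\pp,\add(\mathcal N)\}\le\qq\le\add(\mathcal M)$.

\begin{mainthm}[Theorem~\ref{thm:max}]\label{C}
The largest value of $\sle(\star,J)$ for an ideal $J$ with the Baire property is $\min\{\qq,\vartheta\}$. Hence \eqref{eq:star} holds for all these ideals if and only if $\qq=\pp$ or $2^\pp>\cc$.
\end{mainthm}

\subsection*{Consistency results}

The negative half of Theorem~\ref{A} rests on a version of Laver--Prikry forcing in which a condition may be violated at a price. It puts $\sle(\star,J)$ at any regular value between $\pp$ and $\bb$.

\begin{mainthm}[Theorem~\ref{thm:model}]\label{D}
Let $\kappa\le\mu\le\nu$ be uncountable regular cardinals and let $\lambda=\lambda^{<\mu}\ge\nu$. Assume that $\mu=\nu$ or $2^\mu>\lambda$. Then a ccc poset forces
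\[
\pp=\kappa,\qquad\sle(\star,J)=\mu,\qquad\bb=\nu,\qquad\cc=\lambda
\]
simultaneously for all ideals $J$ with the Baire property that contain a tall summable ideal.
\end{mainthm}

The next constellation was forced in \cite[Thm.~7.7]{CGM} under the assumption $\lambda^{<\kappa_2}=\lambda$. We weaken the assumption to one that is also necessary. The dual numbers $\slt^\perp$ and $\sle^\perp$ are recalled in Section~\ref{sec:cohen}.

\begin{mainthm}[Theorem~\ref{thm:cohen}]\label{E}
Let $\lambda=\lambda^{\aleph_0}$ and let $\aleph_1\le\kappa_1\le\kappa_2\le\lambda$ with $\kappa_1,\kappa_2$ regular. Then $\lambda^{<\kappa_1}=\lambda$ if and only if, after adding $\lambda$ Cohen reals, some ideal $J$ satisfies
\begin{equation}\label{eq:cohen}
\begin{aligned}
\sle(\star,J)=\slt^\perp(h,J)=\sle(h,J)&=\kappa_1,\\
\slt(\star,J)=\sle^\perp(h,J)=\slt(h,J)&=\kappa_2
\end{aligned}
\end{equation}
for all $h\in\Baire$ with $\lim^J h=\infty$.
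\end{mainthm}

\section{Preliminaries}

We fix the following terminology.
\begin{enumerate}[label=(T\arabic*)]
\item An ideal contains all finite sets and does not contain its underlying set. Ideals on other countable sets are identified with ideals on $\omega$. A \emph{slalom} is a function $s\colon\omega\to\mathcal P(\omega)$. A set $S$ of slaloms is \emph{admissible} if $S\subseteq{}^\omega I$ for some ideal $I$. A real $x$ \emph{$J$-evades} $S$ if $\|x\in s\|\in J$ for all $s\in S$. Thus $\sle(\star,J)$ is the least size of an admissible set that no real $J$-evades.

\item A family $A\subseteq\mathcal P(\omega)$ is \emph{hitting} if every infinite subset of $\omega$ has infinite intersection with a member of $A$. An ideal is \emph{tall} if it is hitting, and $\cov^*(I)$ is the least size of a hitting subfamily of $I$, or $\infty$ if there is none. A \emph{cotower} is a hitting $\subseteq^*$-increasing transfinite sequence of co-infinite sets. Its length has uncountable cofinality, so it generates a tall P-ideal.

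\item A \emph{weight} is a sequence $w$ of positive rationals with $w(n)\to0$ and $\sum_n w(n)=\infty$. It gives the tall summable ideal $I_w=\{a:\sum_{n\in a}w(n)<\infty\}$, which is a P-ideal. Rounding up shows that every tall summable ideal contains some $I_w$.

\item Let $\langle P_n:n<\omega\rangle$ be the partition of $\omega$ into consecutive intervals with $|P_n|=n+1$. Then $\ED=\{a:\sup_n|a\cap P_n|<\infty\}$. A \emph{selector} is a set that meets each $P_n$ in exactly one point.

\item $I\le_{\mathrm K}I'$ means that, for some $f\in\Baire$, $f^{-1}[a]\in I'$ for all $a\in I$. In this case $\cov^*(I')\le\cov^*(I)$.
\end{enumerate}

\begin{fact}\label{facts}
Let $I$ and $J$ be ideals on $\omega$.
\begin{enumerate}[label=\rm(\alph*)]
\item {\rm\cite{SS19,Sup23}; see \cite[Thms.~4.8 and 4.9]{CGM}.} $\sle(I,\Fin)=\min\{\cov^*(I),\bb\}$, $\sle(\star,\Fin)=\pp$ and $\slt(\star,\Fin)=\cov(\mathcal M)$.
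\item {\rm(Jalali-Naini, Talagrand \cite{Tal80}.)} $J$ has the Baire property iff it is meager iff there is a partition of $\omega$ into finite intervals such that no member of $J$ contains infinitely many of them.
\item {\rm\cite[Sec.~4]{CGM}.} $\sle(I,\Fin)\le\sle(I,J)\le\bb_J$, and $\bb_J=\bb$ when $J$ is meager.
\item {\rm(Malliaris and Shelah \cite{MS16}.)} There is a cotower of length $\pp$.
\end{enumerate}
\end{fact}

\section{Analytic ideals}

We first find a countable obstruction to containing a tall summable ideal.

\begin{definition}
A \emph{bounded sequence} is a sequence $\bar F=\langle F_n:n<\omega\rangle$ of finite sets $F_n\subseteq\omega\sm n$ with $\sup_n|F_n|<\infty$. A set $a$ \emph{captures} $\bar F$ if $F_n\subseteq a$ for infinitely many $n$. A family $A\subseteq\mathcal P(\omega)$ is \emph{thin} if there are countably many bounded sequences such that no member of $A$ captures all of them.
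\end{definition}

Subfamilies and countable unions of thin families are thin. Thin families are meager, because the sets that capture a given bounded sequence form a dense $G_\delta$. The ideal $\ED$ is thin: for each $k$, take a sequence whose $n$th term is a $k$-element subset of $P_{n+k}$.

\begin{lemma}\label{lem:capture}
If $A$ is hitting, then every bounded sequence is captured by a finite union of members of $A$. Consequently, a thin ideal contains no tall P-ideal and no cotower.
\end{lemma}

\begin{proof}
Use induction on $\sup_n|F_n|$. If infinitely many $F_n$ are empty, the empty union works. Otherwise some $a\in A$ contains $\min F_n$ for infinitely many $n$. Apply the induction hypothesis to the sets $F_n\sm\{\min F_n\}$ for these $n$, and add $a$ to the resulting union.

Now take countably many bounded sequences and a tall P-ideal. Each sequence is captured by a member of the ideal. Some member almost contains all of these sets, and it captures all the sequences because $F_n\cap n=\emptyset$.
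\end{proof}

The proof of the next theorem is a tree argument of a familiar kind. The closest results are the characterization of $\omega$-hitting Borel ideals by Hru\v s\'ak, Meza-Alc\'antara and Minami \cite{HMM}, and the theorem of Greb\'ik and Vidny\'anszky \cite{GV} that tall analytic ideals contain tall $F_\sigma$ ideals.

\begin{theorem}\label{thm:dich}
For an analytic ideal $J$, the following are equivalent.
\begin{enumerate}[label=\rm(\roman*)]
\item $J$ contains a tall summable ideal.
\item $J$ contains a tall P-ideal.
\item $J$ is not thin.
\end{enumerate}
Moreover, their truth value is the same in all forcing extensions.
\end{theorem}

\begin{proof}
(i)$\Rightarrow$(ii) is clear and (ii)$\Rightarrow$(iii) is Lemma~\ref{lem:capture}.

(iii)$\Rightarrow$(i): Let $f\colon\Baire\to\mathcal P(\omega)$ be continuous with range $J$. For $t\in{}^{<\omega}\omega$ let $[t]$ be the corresponding basic open set, and let $T$ be the tree of all $t$ such that the image of $[t]$ is not thin. Then $\emptyset\in T$. The image of $\Baire\sm[T]$ is a countable union of thin families. Hence, for $t\in T$, the image $A_t$ of $[t]\cap[T]$ is not thin.

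For $t\in T$ and $k<\omega$ there is an $m(t,k)$ such that every $F\subseteq\omega\sm m(t,k)$ of size at most $k$ is contained in a member of $A_t$. Otherwise a single bounded sequence would show that $A_t$ is thin. Whenever a finite set $F$ is contained in a member of $A_t$, continuity gives a proper extension $e(t,F)\in T$ of $t$ such that $F\subseteq f(z)$ for all $z\in[e(t,F)]$.

We define integers $0=n_0<n_1<\cdots$ and finite sets $T_k\subseteq T$, starting with $T_0=T_1=\{\emptyset\}$. Choose $n_{k+1}\ge m(t,k+1)$ for all $t\in T_k$, and put $Q_k=[n_k,n_{k+1})$. For $k\ge1$ let
\[
T_{k+1}=T_k\cup\{e(t,F):t\in T_{k-1},\ F\in[Q_k]^{\le k}\}.
\]
These nodes are defined, since $n_k\ge m(t,k)$ for $t\in T_{k-1}$.

Suppose that $|a\cap Q_k|\le k$ for all $k$. Put $t_0=t_1=\emptyset$ and $t_{k+1}=e(t_{k-1},a\cap Q_k)\in T_{k+1}$ for $k\ge1$. Then
\[
a\subseteq f\Big(\bigcup_j t_{2j}\Big)\cup f\Big(\bigcup_j t_{2j+1}\Big)\in J.
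\]
Let $w(n)=1/(k+1)$ for $n\in Q_k$. If $\sum_{n\in a}w(n)<\infty$, then $|a\cap Q_k|\le k$ for almost all $k$, so $a\in J$. As $\omega\notin J$, the sequence $w$ is a weight, and $I_w\subseteq J$.

For the last assertion, fix a code for $J$. The statements ``$J$ is an ideal'' and, for a fixed weight, ``$I_w\subseteq J$'' are $\boldsymbol\Pi^1_2$. The statement that given bounded sequences witness thinness is $\boldsymbol\Pi^1_1$. By Shoenfield's theorem, both (i) and the negation of (iii) persist to forcing extensions.
\end{proof}

We now apply this to slalom numbers.

\begin{lemma}\label{lem:tower}
If $J$ is an ideal and $\sle(\star,J)>\pp$, then $J$ contains a cotower.
\end{lemma}

\begin{proof}
Take a cotower $\langle a_\alpha:\alpha<\pp\rangle$. The slaloms $s_\alpha(n)=a_\alpha\cup\{0,\dots,n\}$ form an admissible set, so some $x$ $J$-evades them. Put $b_\alpha=\|x\in s_\alpha\|\in J$. For $\alpha<\beta$, the set
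\[
b_\alpha\sm b_\beta=\{n:n<x(n)\text{ and }x(n)\in a_\alpha\sm a_\beta\}
\]
is finite. Let $X\subseteq\omega$ be infinite. If $x[X]$ is finite, then $X\subseteq^*b_0$. Otherwise $x[X]\cap a_\alpha$ is infinite for some $\alpha$, and then so is $X\cap b_\alpha$. Hence $\langle b_\alpha:\alpha<\pp\rangle$ is a cotower.
\end{proof}

\begin{theorem}\label{thm:thin}
Let $J$ be a thin ideal, let $I$ be any ideal, and let $\kappa=\sle(I,\Fin)$. Then:
\begin{enumerate}[label=\rm(\alph*)]
\item $\sle(\star,J)=\pp$;
\item $\kappa\le\sle(I,J)\le\min\{\bb,\cof([\kappa]^{\aleph_0})\}$;
\item $\cf(\kappa)>\omega$.
\end{enumerate}
In particular, Theorem~\ref{B}(a) holds.
\end{theorem}

\begin{proof}
(a) follows from Lemmas~\ref{lem:capture} and~\ref{lem:tower}. Since $J$ is meager, $\kappa\le\sle(I,J)\le\bb$. So (b) and (c) are clear when $\kappa=\bb$. Assume $\kappa<\bb$. Then there is a hitting family $A\subseteq I$ of size $\kappa=\cov^*(I)$, which we may take closed under finite unions.

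(b): Let $\mathcal C$ be cofinal in $[A]^{\aleph_0}$. For $C=\{a_j:j<\omega\}\in\mathcal C$ put
\[
s_C(m)=\{0,\dots,m\}\cup a_0\cup\dots\cup a_m\in I.
\]
Let $\bar F^i$, $i<\omega$, witness that $J$ is thin, and let $x\in\Baire$. For each $i$, the sets
\[
G^i_n=\{x(m):m\in F^i_n,\ x(m)>m\}\qquad(n<\omega)
\]
form a bounded sequence. By Lemma~\ref{lem:capture} it is captured by some $b_i\in A$. Choose $C\in\mathcal C$ with $b_i\in C$ for all $i$. If $b_i=a_j$, $n\ge j$ and $G^i_n\subseteq b_i$, then $F^i_n\subseteq\|x\in s_C\|$. Thus $\|x\in s_C\|$ captures every $\bar F^i$, so it is not in $J$. This gives $\sle(I,J)\le|\mathcal C|$.

(c): Suppose that $A$ is an increasing union of families $A_n$, $n<\omega$, of size less than $\kappa$. Choose an infinite $X_n$ almost disjoint from all members of $A_n$. Each $a\in A$ has finite intersection with almost every $X_n$. As $\kappa<\bb$, there are $x_n\in X_n\sm n$ such that each $a\in A$ contains $x_n$ for only finitely many $n$. The infinite set $\{x_n:n<\omega\}$ shows that $A$ is not hitting, a contradiction.
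\end{proof}

\section{Arbitrary ideals with the Baire property}\label{sec:meager}

Two independent restrictions bound $\sle(\star,J)$ from above, and we show that one meager ideal attains the smaller of them. The first is a standard counting argument; compare the bounds for Kat\v etov pseudo-intersection numbers in \cite{BF12}. Note that $\aleph_1\le\vartheta\le\cc$ and $\cc^{<\vartheta}=\cc$.

\begin{lemma}\label{lem:count}
$\sle(\star,J)\le\vartheta$ for every ideal $J$.
\end{lemma}

\begin{proof}
Let $\{a_\alpha:\alpha<\vartheta\}$ be an independent family, and write $a^0_\alpha=a_\alpha$ and $a^1_\alpha=\omega\sm a_\alpha$. For $z\in{}^\vartheta2$, the constant slaloms with values $a_\alpha^{z(\alpha)}$ form an admissible set $S_z$. No $x$ $J$-evades both $S_z$ and $S_{z'}$ for $z\ne z'$, since $x^{-1}[a^0_\alpha]\cup x^{-1}[a^1_\alpha]=\omega$. As $2^\vartheta>\cc$, some $S_z$ is $J$-evaded by no real.
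\end{proof}

The second restriction arises when one tries to leave the slaloms with a list of $n+1$ numbers at coordinate $n$, in place of a single number.

\begin{definition}
Let $\mathcal L=\prod_n[\omega]^{\le n+1}$. For an ideal $I$, put
\[
\qq(I)=\min\{|S|:S\subseteq{}^\omega I,\ (\forall y\in\mathcal L)(\exists s\in S)(\exists^\infty n)\ y(n)\subseteq s(n)\},
\]
and let $\qq$ be the minimum of $\qq(I)$ over all ideals $I$.
\end{definition}

\begin{lemma}
$\max\{\sle(I,\Fin),\add(\mathcal N)\}\le\qq(I)\le\min\{\bb,\slt(I,\Fin)\}$. Consequently, $\max\{\pp,\add(\mathcal N)\}\le\qq\le\add(\mathcal M)$.
\end{lemma}

\begin{proof}
Taking $y(n)=\{x(n)\}$ gives $\sle(I,\Fin)\le\qq(I)$. By Bartoszy\'nski's theorem \cite{Bar84}, for any fewer than $\add(\mathcal N)$ reals there is a $y\in\mathcal L$ such that each of them satisfies $x(n)\in y(n)$ for almost all $n$. Applied to the reals $n\mapsto\min(\omega\sm s(n))$, this gives $\add(\mathcal N)\le\qq(I)$.

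The slaloms $n\mapsto\{0,\dots,f(n)\}$, with $f$ in an unbounded family, give $\qq(I)\le\bb$. Finally, let $S$ witness $\slt(I,\Fin)$. Every $y\in\mathcal L$ satisfies $y(n)\subseteq x[P_n]$ for some $x\in\Baire$ and all $n$. So the slaloms $n\mapsto\bigcup_{m\in P_n}s(m)$, for $s\in S$, are as in the definition of $\qq(I)$. The last assertion follows from Fact~\ref{facts}(a) and $\add(\mathcal M)=\min\{\bb,\cov(\mathcal M)\}$.
\end{proof}

\begin{theorem}\label{thm:max}
\leavevmode
\begin{enumerate}[label=\rm(\alph*)]
\item If $J$ is meager, then $\sle(I,J)\le\qq(I)$ for every ideal $I$.
\item There is a meager ideal $J_*$ such that $\sle(I,J_*)\ge\min\{\qq(I),\vartheta\}$ for every ideal $I$.
\item $\max\{\sle(\star,J):J\text{ a meager ideal}\}=\sle(\star,J_*)=\min\{\qq,\vartheta\}$.
\end{enumerate}
\end{theorem}

\begin{proof}
(a): Let $\langle Q_k:k<\omega\rangle$ be a partition as in Fact~\ref{facts}(b), and choose $n_0<n_1<\cdots$ with $n_k\ge|Q_k|$. Let $S$ witness $\qq(I)$. For $s\in S$ define $s'\in{}^\omega I$ by
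\[
s'(m)=\bigcup\{s(n):n_k\le n<n_{k+1}\}\qquad(m\in Q_k).
\]
Given $x\in\Baire$, choose $y\in\mathcal L$ with $y(n)=x[Q_k]$ for $n_k\le n<n_{k+1}$. Some $s\in S$ satisfies $y(n)\subseteq s(n)$ infinitely often. Then $\|x\in s'\|$ contains infinitely many $Q_k$, so it is not in $J$.

(b): Consider the nonempty sets $R$ of fewer than $\vartheta$ slaloms that are closed under pointwise finite unions and admit a $y\in\mathcal L$ with
\[
(\forall s\in R)(\forall^\infty n)\ y(n)\not\subseteq s(n).
\]
There are at most $\cc^{<\vartheta}=\cc$ of them. List them as $R_r$, $r\in{}^\omega2$, with witnesses $y_r$. We may write $y_r(n)=\{y_r(n,i):i\le n\}$.

We combine the witnesses as in the classical construction of an independent family. Let $B_n$ be the finite set of all functions $t\colon{}^n2\to\{0,\dots,n\}$, and let $B=\bigcup_nB_n$. Define $x_r\colon B\to\omega$ by $x_r(t)=y_r(n,t(r{\restriction}n))$ for $t\in B_n$. Let $J_*$ be generated by the finite subsets of $B$ and the sets
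\[
a_{r,s}=\bigcup_n\{t\in B_n:x_r(t)\in s(n)\}\qquad(r\in{}^\omega2,\ s\in R_r).
\]
Each $R_r$ is closed under unions. So any member of $J_*$ is almost contained in a set $\bigcup_{j<k}a_{r_j,s_j}$ with distinct $r_j$. For large $n$, the sequences $r_j{\restriction}n$ are distinct and there are $i_j\le n$ with $y_{r_j}(n,i_j)\notin s_j(n)$. Any $t\in B_n$ with $t(r_j{\restriction}n)=i_j$ for all $j<k$ then lies outside this union. Hence a member of $J_*$ contains only finitely many $B_n$, and $J_*$ is a meager ideal on $B$.

Let $S\subseteq{}^BI$ be nonempty and of size less than $\min\{\qq(I),\vartheta\}$. For $s\in S$ put $s'(n)=\bigcup_{t\in B_n}s(t)\in I$. The closure of $\{s':s\in S\}$ under finite unions still has size less than $\min\{\qq(I),\vartheta\}$, so it equals some $R_r$. Then $\{t\in B:x_r(t)\in s(t)\}\subseteq a_{r,s'}\in J_*$ for all $s\in S$. Thus $x_r$ $J_*$-evades $S$.

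(c): Minimize over $I$ in (a) and (b), and apply Lemma~\ref{lem:count}.
\end{proof}

Both $\qq$ and $\vartheta$ are at least $\pp$, so Theorem~\ref{C} follows. For example, \eqref{eq:star} fails for $J_*$ whenever $\pp<\add(\mathcal N)$ and $2^\pp=\cc$. If $2^{<\bb}=\cc$, then $\sle(I,J_*)=\qq(I)$ for all $I$, so $J_*$ maximizes all these numbers at once.

\section{Consistency results}

\subsection{Forcing with a budget}

We need to $I_w$-evade a set of slaloms while keeping a small hitting family. Laver--Prikry forcing with a filter adds a pseudo-intersection of the filter, which is too much. We therefore allow the generic real to enter a forbidden set at coordinate $n$, at the price $w(n)$.

\begin{definition}
Let $I$ be an ideal and $w$ a weight. For $H\colon{}^{<\omega}\omega\to I$ and $t\subseteq t'$ in ${}^{<\omega}\omega$, put
\[
c_H(t,t')=\sum\{w(n):|t|\le n<|t'|,\ t'(n)\in H(t'{\restriction}n)\}.
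\]
The poset $\LL(I,w)$ consists of the triples $(t,H,\varepsilon)$ with $t$ and $H$ as above and $\varepsilon$ a positive rational. We let $(t',H',\varepsilon')\le(t,H,\varepsilon)$ iff
\[
t\subseteq t',\qquad H(u)\subseteq H'(u)\text{ for all }u,\qquad c_H(t,t')+\varepsilon'\le\varepsilon.
\]
\end{definition}

The relation is transitive, since $c_H(t,t'')\le c_H(t,t')+c_{H'}(t',t'')$ when $H'$ pointwise contains $H$. Finitely many conditions with the same $t$ and $\varepsilon$ have a common extension, so $\LL(I,w)$ is $\sigma$-centered. A stem can always be lengthened at no cost, so the stems in a generic filter form a real $x$.

\begin{lemma}\label{lem:generic}
The generic real $x$ $I_w$-evades ${}^\omega I\cap V$. Moreover, $\LL(I,w)$ adds a dominating real.
\end{lemma}

\begin{proof}
Let $s\in{}^\omega I\cap V$. The conditions $(t,H,\varepsilon)$ with $s(|u|)\subseteq H(u)$ for all $u$ are dense. Each of them forces $\sum\{w(n):n\ge|t|,\ x(n)\in s(n)\}\le\varepsilon$.

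Now partition $\omega$ into consecutive intervals $Q_k$ of $w$-weight at least $1$. For increasing $g\in V$, the set $\{n:x(n)\le g(n)\}$ is in $I_w$, so it contains only finitely many $Q_k$. Hence $\max x[Q_k]>g(k)$ for almost all $k$.
\end{proof}

Let $\theta$ be an uncountable regular cardinal. A poset is \emph{$\theta$-good} if, for every name $\dot X$ for an infinite subset of $\omega$, there is a family $\mathcal Y$ of fewer than $\theta$ infinite sets with the following property: if $a\in V$ has infinite intersection with each member of $\mathcal Y$, then $a\cap\dot X$ is forced to be infinite. A poset of size less than $\theta$ is $\theta$-good, as witnessed by the sets $\{m:(\exists q\le p)\ q\Vdash m\in\dot X\}$.

This notion and the use of possible values below go back to Baumgartner and Dordal \cite{BD85}; see also \cite{JS90,BH09}. What is new in the next proof is the use of a spare half of the budget.

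\begin{lemma}\label{lem:good}
$\LL(I,w)$ is $\aleph_1$-good.
\end{lemma}

\begin{proof}
Fix $\dot X$. For $t\in{}^{<\omega}\omega$ and rational $\delta>0$, let $Y(t,\delta)$ be the set of all $m$ such that, for every $H$, some extension of $(t,H,\delta)$ forces $m\in\dot X$. These sets have the following properties.
\begin{enumerate}[label=(Y\arabic*)]
\item If $\delta\le\delta'$, then $Y(t,\delta)\subseteq Y(t,\delta')$.
\item $Y(t^\frown k,\delta)\subseteq Y(t,\delta+w(|t|))$ for all $k$.
\item If $m\notin Y(t,\delta)$, then $\{k:m\in Y(t^\frown k,\delta)\}\in I$.
\item If $(t,H,\delta)$ forces $m\in\dot X$, then $m\in Y(t,\delta)$.
\end{enumerate}
Indeed, (Y1) and (Y2) hold because $(t,H,\delta)\le(t,H,\delta')$ and $(t^\frown k,H,\delta)\le(t,H,\delta+w(|t|))$. For (Y3), take $H$ such that $(t,H,\delta)$ forces $m\notin\dot X$. Then $(t^\frown k,H,\delta)$ forces the same whenever $k\notin H(t)$. Property (Y4) holds because conditions with the same $t$ and $\delta$ are compatible.

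We claim that the conditions $(t,H,\delta)$ with $Y(t,\delta)$ infinite are dense. Suppose that there is none below $p=(t_0,H_0,2\varepsilon)$. After lengthening the stem, we may assume $w(n)\le\varepsilon$ for all $n\ge|t_0|$. Choose $N<\omega$ with $Y(t_0,\varepsilon)\subseteq N$.

We define $H(u)\supseteq H_0(u)$ by recursion on $|u|$. For $u\supseteq t_0$, the number $\delta_u=\varepsilon-c_H(t_0,u)$ depends only on earlier values of $H$. We maintain
\begin{equation}\label{eq:inv}
\delta_u>0\ \Longrightarrow\ Y(u,\delta_u)\subseteq N,
\end{equation}
which holds for $u=t_0$. If $u\not\supseteq t_0$ or $\delta_u\le0$, let $H(u)=H_0(u)$. Otherwise
\[
c_{H_0}(t_0,u)+\delta_u+w(|u|)\le2\varepsilon.
\]
So $(u,H_0,\delta_u+w(|u|))\le p$, and $K=Y(u,\delta_u+w(|u|))$ is finite. By (Y2), every $Y(u^\frown k,\delta_u)$ is contained in $K$. By \eqref{eq:inv} and (Y3), each of the finitely many $m\in K\sm N$ belongs to $Y(u^\frown k,\delta_u)$ only for $k$ in a member of $I$. Therefore
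\[
H(u)=H_0(u)\cup\{k:Y(u^\frown k,\delta_u)\not\subseteq N\}
\]
belongs to $I$. If $k\notin H(u)$, then $\delta_{u^\frown k}=\delta_u$, and \eqref{eq:inv} holds at $u^\frown k$ by the choice of $H(u)$. If $k\in H(u)$, then $\delta_{u^\frown k}=\delta_u-w(|u|)$, and \eqref{eq:inv} holds at $u^\frown k$ by (Y2).

Some $(u,H',\delta)\le(t_0,H,\varepsilon)$ forces $m\in\dot X$ for some $m\ge N$. Here $0<\delta\le\delta_u$, so $m\in Y(u,\delta_u)$ by (Y4) and (Y1). This contradicts \eqref{eq:inv} and proves the claim.

Let $\mathcal Y$ be the countable family of all infinite sets $Y(t,\delta)$, and let $a$ have infinite intersection with each of them. By the claim, every condition has extensions forcing arbitrarily large elements of $a$ into $\dot X$.
\end{proof}

Call $\langle c_\alpha:\alpha<\theta\rangle$ \emph{strongly hitting} if every infinite $X\subseteq\omega$ has infinite intersection with all but fewer than $\theta$ of the $c_\alpha$. Selectors added by the finite support product of $\theta$ Cohen posets are strongly hitting, since each real depends on countably many coordinates. We include the usual preservation argument.

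\begin{lemma}\label{lem:pres}
A finite support iteration of ccc $\theta$-good posets preserves strongly hitting sequences of length $\theta$.
\end{lemma}

\begin{proof}
Use induction on the length $\delta$. Successor steps follow from goodness and the regularity of $\theta$. No reals appear at limits of uncountable cofinality. Let $\cf(\delta)=\omega$, let $G$ be generic, and suppose that $c_\alpha\cap\dot X[G]$ is finite for $\theta$ many $\alpha$, where $\dot X[G]$ is infinite. Then there are $\eta<\delta$ and $n<\omega$ such that, for $\theta$ many $\alpha$, some condition in $G\cap\PP_\eta$ forces $c_\alpha\cap\dot X\subseteq n$. In $V[G\cap\PP_\eta]$, let $Y$ be the set of all $m$ that some condition of the quotient poset forces into $\dot X$. Then $Y$ is infinite and $c_\alpha\cap Y\subseteq n$ for these $\alpha$, contrary to the induction hypothesis.
\end{proof}

\subsection{Separating the two equalities from ZFC}

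\begin{theorem}\label{thm:model}
Let $\kappa\le\mu\le\nu$ be uncountable regular cardinals and let $\lambda=\lambda^{<\mu}\ge\nu$. Some ccc poset forces $\pp=\kappa$, $\bb=\dd=\nu$, $\cc=\lambda$, and the following for all ideals $I$ and $J$ that contain tall summable ideals.
\begin{enumerate}[label=\rm(\alph*)]
\item $\sle(I,\Fin)=\kappa$ and $\mu\le\sle(\star,J)\le\sle(I,J)$.
\item $\sle(\star,J)=\mu$, provided that $J$ is meager and either $\mu=\nu$ or $2^\mu>\lambda$ in the ground model.
\end{enumerate}
\end{theorem}

\begin{proof}
First add $\kappa$ Cohen selectors $c_\alpha$. Then perform a finite support iteration of length $\lambda\cdot\nu$ (ordinal product). For $\beta<\nu$, the model reached after $\lambda\cdot\beta$ steps has at most $\lambda$ objects of the following kinds:
\begin{itemize}
\item pairs $(S,w)$, where $S$ is an admissible set of size less than $\mu$ and $w$ is a weight;
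\item families $B$ of fewer than $\kappa$ subsets of $\omega$ whose finite intersections are infinite.
\end{itemize}
Treat each of them during the next $\lambda$ steps. For $(S,w)$, force with $\LL(I_S,w)$ as computed at that step, where $I_S$ is generated by the finite sets and the values of the members of $S$. For $B$, force with the usual $\sigma$-centered poset of size less than $\kappa$ that adds a pseudo-intersection of $B$.

The resulting poset is ccc and forces $\cc=\lambda$. Any set of fewer than $\nu$ reals appears at an intermediate stage. Hence $\pp\ge\kappa$, and Lemma~\ref{lem:generic} gives $\bb=\dd=\nu$ and $\sle(\star,I_w)\ge\mu$ for every weight $w$. So $\sle(\star,J)\ge\mu$.

All iterands are $\kappa$-good by Lemma~\ref{lem:good}. By Lemma~\ref{lem:pres}, the $c_\alpha$ remain hitting, so $\cov^*(\ED)\le\kappa$. Next, $\ED\le_{\mathrm K}I_w$ for every weight $w$. To see this, choose consecutive intervals $Q_k$ with $w\le2^{-k}$ on $Q_k$ for $k\ge1$, and map the $Q_k$ injectively into distinct sets $P_n$. It follows that
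\[
\kappa\le\pp\le\sle(I,\Fin)\le\cov^*(I)\le\kappa,
\]
which proves (a). For (b), use $\sle(\star,J)\le\bb$ if $\mu=\nu$, and Lemma~\ref{lem:count} if $2^\mu>\lambda$.
\end{proof}

Any regular uncountable $\kappa\le\mu\le\nu$ can occur in (b). Start from GCH, take $\lambda=\nu$, and if $\mu<\nu$ first add $\nu^+$ Cohen subsets of $\mu$.

\begin{corollary}\label{cor:main}
Theorem~\ref{A} holds.
\end{corollary}

\begin{proof}
If (1) holds, then $J$ is thin in every forcing extension by Theorem~\ref{thm:dich}. So (2), (3) and (4) follow from Theorem~\ref{thm:thin} and Lemma~\ref{lem:capture}. If (1) fails, then it fails in every extension. Apply Theorem~\ref{thm:model} with $\kappa=\aleph_1$, $\mu=\nu=\aleph_2$ and $\lambda=2^{\aleph_1}$. In the resulting model,
\[
\pp=\sle(J,\Fin)=\aleph_1<\sle(\star,J)\le\sle(J,J).
\]
Since $\cof([\aleph_1]^{\aleph_0})=\aleph_1$, both (2) and (3) fail. By Lemma~\ref{lem:tower}, so does (4).
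\end{proof}

\subsection{Effect of uncountable pcf}

For a set $A$ of regular cardinals, $\pcf(A)$ is the set of cofinalities of the ultraproducts $\prod A/U$. We use the following theorems of Shelah \cite{She94}; see also \cite{AM10}. Let $A$ be a countable set of regular cardinals above $\aleph_1$, and let $R\subseteq\pcf(A)$ have size at most $\aleph_1$.
\begin{enumerate}[label=(P\arabic*)]
\item $\pcf(R)\subseteq\pcf(A)$.
\item Every member of $\pcf(R)$ belongs to $\pcf(R')$ for some countable $R'\subseteq R$.
\item For every cardinal $\kappa$, any $\kappa$ members of $\prod R$ have a common bound modulo the ideal $\{b\subseteq R:\pcf(b)\subseteq\kappa^+\}$.
\end{enumerate}
Recall also that, in a ccc extension, any $\kappa\ge\aleph_0$ members of a product of uncountable regular cardinals are pointwise bounded by members of a ground model family of size $\kappa$.

The next lemma follows the pattern of the ccc arguments for locally countable spaces in \cite{Bal83}.

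\begin{lemma}\label{lem:pcf}
If some countable set of regular cardinals has uncountable pcf, then a ccc poset forces the following statement.
\begin{enumerate}[label=$(\ast)$]
\item There is an increasing sequence $\langle\mu_\alpha:\alpha<\omega_1\rangle$ of uncountable regular cardinals, with supremum $\kappa$, such that any $\kappa$ members of $\prod_\alpha\mu_\alpha$ have a common bound modulo finite.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $A$ be such a set; we may assume $\min A>\aleph_1$. Let $R$ consist of the first $\omega_1$ members of $\pcf(A)$. Then $\kappa=\sup R$ is singular. Let $\mathcal K$ be the ideal in (P3). An unbounded subset of $R$ has a cardinal above $\kappa$ in its pcf, so the members of $\mathcal K$ are countable.

\emph{Claim.} If $v_\xi=\{v_\xi(j):j<n\}$, $\xi<\omega_1$, are pairwise disjoint $n$-element subsets of $R$, then there is a countable $E\subseteq\omega_1$ such that each $b\in\mathcal K$ is disjoint from some $v_\xi$ with $\xi\in E$.

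Consider ultrafilters $U$ on $\omega_1$ that contain a countable set, and put
\[
\lambda_j(U)=\cf\Big(\prod_\xi v_\xi(j)/U\Big).
\]
By (P1), $\lambda_j(U)\in\pcf(A)$. We show by induction on $i\le n$ that, for every $\theta<\kappa$, some such $U$ has $\lambda_j(U)>\theta$ for all $j<n$ and $\lambda_j(U)>\kappa$ for all $j<i$. For $i=0$, take a principal ultrafilter.

For the step from $i$ to $i+1$, fix $\theta$ and apply the induction hypothesis to all $\theta'\in[\theta,\kappa)$. If one of the resulting ultrafilters has $\lambda_i(U)>\kappa$, we are done. Otherwise the values $\lambda_i(U)$ form an unbounded subset of $R$. By (P2), there are $U_k$, $k<\omega$, among these ultrafilters and an ultrafilter $W$ on $\omega$ with $\cf(\prod_k\lambda_i(U_k)/W)>\kappa$. Let
\[
U=\{e\subseteq\omega_1:\{k:e\in U_k\}\in W\}.
\]
It contains a countable set. Since each $v_\xi(j)$ has uncountable cofinality, $\prod_\xi v_\xi(j)/U$ embeds cofinally in the $W$-ultraproduct of the orders $\prod_\xi v_\xi(j)/U_k$. Hence
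\[
\lambda_j(U)=\cf\Big(\prod_k\lambda_j(U_k)/W\Big)\ge\min_k\lambda_j(U_k)\qquad(j<n),
\]
which completes the step.

Take $U$ for $i=n$, and a countable $E\in U$. For $b\in\mathcal K$ and $j<n$ we have $\{\xi:v_\xi(j)\in b\}\notin U$. This proves the Claim.

Force with the pairs $(u,b)\in[R]^{<\omega}\times\mathcal K$, where $(u',b')\le(u,b)$ iff $u\subseteq u'$, $b\subseteq b'$ and $(u'\sm u)\cap b=\emptyset$. To check the ccc, take conditions $(u_\xi,b_\xi)$, $\xi<\omega_1$. We may assume that the $u_\xi$ are distinct, have the same size, and form a $\Delta$-system with root $r$. Apply the Claim to $v_\xi=u_\xi\sm r$. Choose $\eta\notin E$ with $v_\eta\cap\bigcup_{\xi\in E}b_\xi=\emptyset$, and then $\xi\in E$ with $v_\xi\cap b_\eta=\emptyset$. The conditions with indices $\xi$ and $\eta$ are compatible.

The generic subset of $R$ is unbounded and has finite intersection with every member of $\mathcal K$. By (P3) and the ccc, its increasing enumeration witnesses $(\ast)$.
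\end{proof}

\begin{theorem}\label{thm:pcf}
If $(\ast)$ holds, then a ccc poset forces that some ideal $I$ satisfies
\[
\sle(I,\Fin)\le\kappa<\sle(I,\ED).
\]
In particular, Theorem~\ref{B}(b) holds.
\end{theorem}

\begin{proof}
Let $\Pi=\prod_\alpha\mu_\alpha$, computed in the ground model, and let $\Lambda=\{(\alpha,\zeta):\alpha<\omega_1,\ \zeta<\mu_\alpha\}$. Call $(\alpha,\zeta)\in\Lambda$ and $g\in\Pi$ \emph{linked} if $\zeta<g(\alpha)$.

We begin with a variant of Hechler's poset for adding almost disjoint sets \cite{Hec72}. A condition $p$ consists of a finite $u^p\subseteq\Lambda\cup\Pi$, an integer $n^p$, and a function $p\colon u^p\times n^p\to2$. We let $q\le p$ iff $q$ extends $p$ in all three components and no two linked members of $u^p$ both get the value $1$ at the same $k\in[n^p,n^q)$. A $\Delta$-system argument gives the ccc. The poset adds infinite sets $d_{\alpha,\zeta}$ and $z_g$, and $d_{\alpha,\zeta}\cap z_g$ is finite whenever $\zeta<g(\alpha)$.

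We check that each sequence $\langle d_{\alpha,\zeta}:\zeta<\mu_\alpha\rangle$ is strongly hitting. A nice name $\dot X$ for an infinite set uses only conditions $r$ with $u^r$ inside some countable set $C$. For all large $\zeta<\mu_\alpha$, the index $\gamma=(\alpha,\zeta)$ is outside $C$ and is linked to no member of $C$. Fix such a $\gamma$, and a condition $p$ with $\gamma\in u^p$. Choose $p'\le p$ and $k\in[n^p,n^{p'})$ such that $p'$ extends a condition $r$ with $u^r\subseteq C$ that forces $k\in\dot X$. Change $p'$ on $(u^{p'}\sm C)\times[n^p,n^{p'})$, giving it the value $1$ at $(\gamma,k)$ and $0$ elsewhere. The result extends both $p$ and $r$, and forces $k\in\dot X\cap d_\gamma$. As $n^p$ can be taken arbitrarily large, $\dot X\cap d_\gamma$ is forced to be infinite.

Next add Cohen selectors $c_\alpha$, $\alpha<\omega_1$, and then iterate $\LL(\Fin,w)$, for a fixed weight $w$, with finite support and length $\kappa^+$. In the final model $\bb=\kappa^+$. By Lemmas~\ref{lem:good} and~\ref{lem:pres}, the family $\{c_\alpha:\alpha<\omega_1\}$ and each family $\{d_{\alpha,\zeta}:\zeta<\mu_\alpha\}$ are still hitting. By genericity, $\bigcup_\alpha c_\alpha=\omega$. Let $I$ be the ideal on $\omega\times\omega$ generated by the $\kappa$ many sets
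\[
c_\alpha\times(d_{\alpha,\zeta}\cup m)\qquad((\alpha,\zeta)\in\Lambda,\ m<\omega).
\]
It is proper, because finitely many selectors do not cover $\omega$.

The generators are hitting. Indeed, for infinite $X\subseteq\omega\times\omega$, some $X\cap(c_\alpha\times\omega)$ is infinite. Its second projection is either finite or has infinite intersection with some $d_{\alpha,\zeta}$. Thus $\sle(I,\Fin)\le\cov^*(I)\le\kappa$.

Let $S\subseteq{}^\omega I$ have size at most $\kappa$. For $s\in S$, choose $f_s\in\prod_\alpha\mu_\alpha$ such that each $s(j)$ is covered by finitely many generators with $\zeta<f_s(\alpha)$. By $(\ast)$ and the ccc, there is a $g\in\Pi$ such that
\[
F_s=\{\alpha:f_s(\alpha)>g(\alpha)\}
\]
is finite for every $s\in S$. Put $e_s=\bigcup_{\alpha\in F_s}c_\alpha\in\ED$. For $j\notin e_s$, the set $s(j)\cap(\{j\}\times z_g)$ is finite. Since $\kappa<\bb$, we can choose $k_j\in z_g$ such that, for every $s\in S$, we have $(j,k_j)\notin s(j)$ for almost all $j\notin e_s$. Then $x(j)=(j,k_j)$ satisfies $\|x\in s\|\subseteq^*e_s$, so $x$ $\ED$-evades $S$.
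\end{proof}

\subsection{The Cohen model}\label{sec:cohen}

We write $\lim^Jh=\infty$ if $\{n:h(n)<k\}\in J$ for all $k$. The number $\slt^\perp(h,J)$ is the least size of a set $F\subseteq\Baire$ for which no $s\in\mathcal S(h)$ satisfies $\omega\sm\|x\in s\|\in J$ for all $x\in F$. Requiring $\|x\in s\|\notin J$ instead defines $\sle^\perp(h,J)$.

We need four facts from \cite{CGM}. In each of them, $\lim^Jh=\infty$.
\begin{enumerate}[label=(C\arabic*)]
\item (Section~4.) The numbers $\bb_J$, $\dd_J$, $\sle(h,J)$ and $\sle^\perp(h,J)$ lie between $\slt^\perp(h,J)$ and $\slt(h,J)$. Also $\sle(\star,J)\le\slt(\star,J)\le\dd_J$.
\item (Corollary~5.6 and Theorem~5.8.) For a disjoint sum $J=J_1\oplus J_2$, each number in the first line of \eqref{eq:cohen} is the minimum of the corresponding numbers for the summands. Each number in the second line is their maximum. Here $h$ is restricted to the respective summand.
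\item (Lemma~7.3.) If $c\in\mathcal S(h)$ is Cohen over $V$, then $J$ and the sets $\omega\sm\|x\in c\|$, $x\in\Baire\cap V$, generate an ideal $J'$ with $J'\cap V=J$.
\item (Lemma~7.4.) If $S\in V$ is admissible and $c\in\Baire$ is Cohen over $V$, then $J$ and the sets $\|c\in s\|$, $s\in S$, generate an ideal $J'$ with $J'\cap V=J$.
\end{enumerate}
The construction below is that of \cite[Thm.~7.5]{CGM}, except that we keep the ideal non-maximal by leaving some Cohen reals unused.

\begin{theorem}\label{thm:cohen}
Theorem~\ref{E} holds. Moreover, if $\lambda^{<\kappa_1}>\lambda$, then after adding $\lambda$ Cohen reals every ideal $J$ satisfies $\sle(\star,J)<\kappa_1$.
\end{theorem}

\begin{proof}
In the extension $\cc=\lambda$. If $\sle(\star,J)\ge\kappa_1$ there, then $\kappa_1\le\vartheta$ by Lemma~\ref{lem:count}. So $\lambda^{<\kappa_1}=\lambda$ holds in the extension, and hence in the ground model.

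Conversely, assume $\lambda^{<\kappa_1}=\lambda$ and fix a regular $\kappa\in[\kappa_1,\lambda]$. View the extension as obtained by adding $\lambda\cdot\kappa$ Cohen reals in sequence, with intermediate models $V_\xi$. We define increasing ideals $J_\xi\in V_\xi$, starting with $J_0=\Fin$. At a limit stage, take the ideal generated by the earlier ones. In the block of steps $[\lambda\cdot\beta,\lambda\cdot(\beta+1))$, do the following:
\begin{itemize}
\item apply (C3) to every $h\in V_{\lambda\cdot\beta}$ that tends to infinity modulo $J_{\lambda\cdot\beta}$;
\item apply (C4) to every admissible $S\in V_{\lambda\cdot\beta}$ of size less than $\kappa_1$;
\item make at least one \emph{idle} step, at which $J_{\xi+1}$ is just generated by $J_\xi$.
\end{itemize}
There are at most $\lambda$ tasks in each block. Induction gives $J_\xi\cap V_\eta=J_\eta$ for $\eta\le\xi$. Let $J^\kappa$ be the final ideal.

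Any fewer than $\kappa$ reals lie in some $V_{\lambda\cdot\beta}$. Hence $\sle(\star,J^\kappa)\ge\kappa_1$. A function $h$ that tends to infinity modulo $J^\kappa$ is treated in all sufficiently late blocks. The Cohen slaloms added for it, one from each block, show that $\slt^\perp(h,J^\kappa)\ge\kappa$ and $\slt(h,J^\kappa)\le\kappa$. By (C1), all four numbers depending on $h$ equal $\kappa$, and $\slt(\star,J^\kappa)\le\kappa$.

Let $S$ be admissible with $|S|<\kappa$. Choose an idle step $\xi$ with $S\in V_\xi$, and let $c\in\Baire$ be the Cohen real added there. For $s\in S$, genericity shows that $\omega\sm\|c\in s\|$ is contained in no member of $J_\xi$. So this set is not in $J_{\xi+1}$, and therefore not in $J^\kappa$. Thus $\slt(\star,J^\kappa)=\kappa$.

By (C1) and (C2), the ideal $J=J^{\kappa_1}\oplus J^{\kappa_2}$ satisfies \eqref{eq:cohen}.
\end{proof}

For example, under GCH and with $\lambda=\aleph_{\omega_1}$, the assumption of \cite{CGM} allows only $\kappa_1=\kappa_2=\aleph_1$. Theorem~\ref{thm:cohen} shows that $\kappa_1$ must be $\aleph_1$, while $\kappa_2$ can be any uncountable regular cardinal below $\lambda$.

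\section{Discussions and open problems}

By \cite[Cor.~6.15]{CGM}, $\sle(\star,J)$ is the critical cardinality of the selection principle $\mathrm S_1(\Omega,J\text{-}\Gamma)$. So Theorem~\ref{A} identifies the analytic ideals for which this cardinality is always the same as for $\gamma$-sets.

Our results on \eqref{eq:I} leave a gap in pcf theory. Theorem~\ref{B}(a) uses a covering assumption, and the counterexample in Theorem~\ref{B}(b) uses more than its failure.

\begin{question}
Can \eqref{eq:I} fail for a thin Borel ideal $J$ and an ideal $I$ with $\sle(I,\Fin)=\aleph_{\omega+1}$?
\end{question}

In the models of Theorem~\ref{D}, all analytic ideals that are not thin give the same value of $\sle(\star,J)$. We do not know whether they can be separated.

\begin{question}
Is it consistent that $\sle(\star,J)\ne\sle(\star,J')$ for two tall analytic P-ideals $J$ and $J'$?
\end{question}

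\end{document}
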